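\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Per}{\mathsf{Per}}
\newcommand{\vol}{\mathsf{vol}}

\begin{document}
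\title[Shears and the degree of the period map]{Shears of translation surfaces and the degree of the period map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $S$ be an oriented surface of genus $g$ with $n\geq1$ punctures. We prove that, in any stratum of meromorphic differentials on $S$, the number of marked translation structures with prescribed relative periods depends only on the integer relations among these periods. In particular it is invariant under all $\Q$-linear automorphisms of $\C$. More generally, on every locus cut out by linear equations with real coefficients, the period map attains all non-resonant values, and attains them equally often. This gives a Haupt-type theorem for all such loci at once. We also show that every holonomy fibre contains a dense open set homotopy equivalent to a fibre of real-normalized differentials, and that holonomy fibres can have infinitely many components in strata with any number of zeros. The proofs are geometric, and rest on shearing a surface in two transverse directions.
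\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Let $\HH(\kappa;\nu)$ be the stratum of meromorphic differentials $\omega$ on compact Riemann surfaces of genus $g$ with zeros of orders $\kappa=(d_1,\dots,d_k)$ and labelled poles of orders $\nu=(p_1,\dots,p_n)$. We assume $k,n\geq1$, and regard marked points as zeros of order $0$. Write $S$ for the complement of the poles and $\Sigma$ for the set of zeros, and put
\[
\Gamma=H_1(S;\Z)\ \subset\ \Lambda=H_1(S,\Sigma;\Z).
\]
Let $\MM$ be any covering of the stratum that is a manifold and on which $\Lambda$ is trivialized, for instance the universal covering of a component. Integration of $\omega$ defines the \emph{relative} and the \emph{absolute period maps}
\[
Z:\MM\longrightarrow\Hom(\Lambda,\C),\qquad \Per:\MM\longrightarrow\Hom(\Gamma,\C).
\]
We shall be concerned with the image and the fibres of these maps, and of their restrictions to subvarieties.

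\smallskip
\noindent For holomorphic differentials, the image of $\Per$ was found by Haupt \cite{Hau} and Kapovich \cite{Kap}. Their result was refined to strata in \cite{BJJP,LF1}, and to relative periods in \cite{CF2,LF2}. For meromorphic differentials, Chenakkod--Faraco--Gupta \cite{CFG} determined the image of $\Per$ on each stratum, and Chen--Faraco \cite{CF1} did so on each connected component. These works construct a surface for each admissible class. Our aim is instead to compare the fibres over different classes.

\subsection{Translation structures with prescribed periods on linear loci}
A \emph{linear slice} is an affine subspace $W=v_0+V\otimes\C$ of $\Hom(\Lambda,\C)$, where $V\subset\Hom(\Lambda,\R)$ is a real subspace and $v_0$ is arbitrary. A \emph{linear locus} over $W$ is a connected component of $Z^{-1}(W)$. Examples are the components of $\MM$, of isoresidual fibres and of isoperiodic fibres, and the lifts of all closed submanifolds that are locally defined by real linear equations in period coordinates. The latter need not be algebraic, see \cite{MM}.

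\smallskip
\noindent We call $v\in W$ \emph{non-resonant} if it satisfies no integer relation other than those that hold on all of $W$, that is, if $\ker v$ equals
\[
K_W=\{\gamma\in\Lambda\ :\ w(\gamma)=0\text{ for all }w\in W\}.
\]
The resonant classes form a countable union of complex hyperplanes in $W$. Our main result is the following.

\begin{thma}\label{thm:degree}
Let $\NN$ be a linear locus over $W$ in a stratum of meromorphic differentials. Then there is a number $\deg\NN\in\{1,2,\dots,\infty\}$ such that every non-resonant $v\in W$ is the period class of exactly $\deg\NN$ surfaces of $\NN$. In particular, every non-resonant class is realized in $\NN$.
\end{thma}

\noindent There is no hypothesis on the genus, the orders or the monodromy of $\NN$. Since every class is non-resonant in a suitable slice, the theorem also says something about \emph{all} classes.

\begin{cora}\label{cor:kernel}
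Let $\MM_0$ be a connected component of $\MM$ and let $v\in\Hom(\Lambda,\C)$.
\begin{itemize}
\item[(i)] The number of surfaces in $\MM_0$ with periods $v$ depends only on $\ker v$. In particular, it does not change if $v$ is composed with a $\Q$-linear automorphism of $\C$.
\item[(ii)] The class $v$ is realized in $\MM_0$ if and only if some integer-valued class vanishing on $\ker v$ is realized in $\MM_0$.
\end{itemize}
\end{cora}

\noindent In genus zero with a single zero, the periods are the residues up to a constant, and (i) follows from the counting formulas of Gendron--Tahar \cite{GT2} and Chen--Prado \cite{CP}. In that case $Z$ is an algebraic map, whereas in general it is transcendental. Part (i) accounts for a feature of the results of \cite{CFG}, whose obstructions involve the $\Q$-span of the periods but never their position in the plane. For holomorphic differentials (i) is false, as complex conjugation changes the sign of the volume.

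\smallskip
\noindent When all poles are simple, a surface with integer relative periods is a finite cover of the cylinder $\C/\Z$ with all zeros over one point. Part (ii) then reduces the realization of arbitrary complex periods to the existence of marked covers of the sphere branched over three points.

\begin{cora}\label{cor:haupt}
\mbox{}
\begin{itemize}
\item[(i)] Let $v\in\Hom(\Lambda,\C)$ and let $A\subset\Lambda$ be a subgroup containing $\ker v$. Every connected component of $\{X\in\MM: Z(X)|_A=v|_A\}$ contains a surface with relative periods $v$.
\item[(ii)] Let $\chi\in\Hom(\Gamma,\C)$ and let $A\subset\Gamma$ be a subgroup containing $\ker\chi$. Every connected component of $\{X\in\MM:\Per(X)|_A=\chi|_A\}$ contains a surface with absolute periods $\chi$.
\end{itemize}
\end{cora}

\noindent For example, if the only relations among the prescribed periods are relations among residues, then the periods are realized in every component of the corresponding isoresidual fibre, in every covering. The non-empty isoresidual fibres are listed in \cite{GT1}. Our next result is of Picard type: non-resonant values are usually attained infinitely often.

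\begin{thma}\label{thm:picard}
If $\deg\NN$ is finite, then every bounded holomorphic function on $\NN$ is constant, and the underlying compact Riemann surface is constant along $\NN$. In particular, if $g\geq1$, every injective class is realized infinitely often in every component of $\MM$.
\end{thma}

\subsection{Holonomy fibres}
In this subsection only $\Gamma$ needs to be trivialized on $\MM$. The \emph{holonomy fibre} $\FF_\chi=\Per^{-1}(\chi)$ is a complex manifold of dimension $k-1$. In \cite{CFG} it is asked what the structure of such fibres is, and whether they are connected. Connectedness has been studied for differentials with simple poles in \cite{CD,ACD}, for the stratum $\HH(1,1;2)$ in \cite{FTZ}, and for real periods and one double pole in \cite{KLS}; see \cite{CDF} for the holomorphic case. We show that in every stratum the real characters are the worst case. Note that rotating the differentials identifies $\FF_\chi$ with $\FF_{e^{i\theta}\chi}$, and that $\ker\Re(e^{i\theta}\chi)=\ker\chi$ for all but countably many $\theta$.

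\begin{thma}\label{thm:real}
Let $\chi\in\Hom(\Gamma,\C)$ satisfy $\ker\Re\chi=\ker\chi$. Then $\FF_\chi$ contains a dense open subset that is homotopy equivalent to $\FF_{\Re\chi}$. In particular, $\FF_\chi$ has at most as many connected components as $\FF_{\Re\chi}$.
\end{thma}

\noindent On the other hand, neither many zeros nor dense holonomy forces a fibre to be connected.

\begin{thma}\label{thm:disc}
For every $k\geq1$ there are a stratum with $k$ zeros and a character $\chi$ with dense image in $\C$ such that the holonomy fibre of $\chi$, in the stratum marked by $\Gamma$, has infinitely many connected components.
\end{thma}

\subsection{Additional remarks and further questions}
The decomposition of a surface with poles into strips and half-planes, and the freedom to deform it by sliding the strips, are well known; see Boissy \cite{Boi}, Bridgeland--Smith \cite{BS} and Haiden--Katzarkov--Kontsevich \cite{HKK}. The corresponding deformation theory in finite area is due to Minsky--Weiss \cite{MW}, after Thurston and Sullivan. The new point in Theorem \ref{thm:degree} is that non-resonance allows one to deform \emph{all} the surfaces of a fibre simultaneously, and that two such deformations reach any other non-resonant fibre. In Appendix \ref{app:hol} we combine the same argument with \cite{MW} to obtain an almost-everywhere version for holomorphic differentials.

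\smallskip
\noindent Chen--Mullane--Salter--Tahar \cite{CMST} proved that the residue map is a fibration over each flat of the resonance arrangement. Corollary \ref{cor:kernel} is an analogue for the map $Z$. No such statement holds for $\Per$ on all coverings: in Example \ref{ex:genusone}, one injective character has a connected fibre and another has a fibre with infinitely many components.

\smallskip
\noindent Our results fall short of a full answer to the question in \cite{CFG}, since we do not classify the components of holonomy fibres. In view of Theorem \ref{thm:real}, one can ask:

\begin{ques}
For a real character $\chi$, does the homotopy type of $\FF_\chi$ depend only on $\ker\chi$?
\end{ques}

\subsection{Organization of the paper}
Sections \ref{sec:geom} and \ref{sec:shear} contain the background and the surgery that we use. In Part \ref{part1} we prove Theorem \ref{thm:degree}, its corollaries, and Theorem \ref{thm:picard}. Part \ref{part2} is devoted to Theorems \ref{thm:real} and \ref{thm:disc}. Holomorphic differentials are treated in Appendix \ref{app:hol}.

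\section{Geometry of translation surfaces with poles}\label{sec:geom}

\subsection{Period coordinates}
The group $\Lambda$ is free of rank $2g+n+k-2$, and $\Lambda/\Gamma$ is free of rank $k-1$. The map $Z$ is a local biholomorphism, see \cite{Boi,BCGGM}. Hence a linear locus over $W$ is a connected complex manifold on which $Z$ is a local biholomorphism to $W$. A \emph{saddle connection} is a straight segment whose endpoints lie in $\Sigma$ and whose interior avoids $\Sigma$. Once oriented, it defines a class in $\Lambda$ with non-zero period.

\begin{defn}\label{def:plus}
Let $X\in\MM$ and $w\in\Hom(\Lambda,\C)$. If the segment $t\mapsto Z(X)+tw$, $0\leq t\leq1$, lifts to a path in $\MM$ starting at $X$, we denote its endpoint by $X+w$, and say that $X+w$ is \emph{defined}.
\end{defn}

\noindent Since $Z$ is a local homeomorphism, the lift is unique, the set of pairs $(X,w)$ for which $X+w$ is defined is open, and $X+w$ depends continuously on $(X,w)$. Reversing the path gives
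\begin{equation}\label{eq:inverse}
(X+w)+(-w)=X.
\end{equation}
If only $\Gamma$ is trivialized on $\MM$, the definition still makes sense, with $w$ a class on $X$ that is carried along the path by parallel transport.

\subsection{Trajectories in a fixed direction}
We shall use the following classical structure theorem; see \cite[\S11]{Str}, \cite[\S3]{BS} and \cite{Tah}.

\begin{prop}\label{prop:decomp}
Let $X\in\MM$ and let $\theta$ be a direction. Cut $X$ along the saddle connections parallel to $\theta$, and along the rays parallel to $\theta$ that join a point of $\Sigma$ to a pole. There are finitely many pieces, and each is one of the following:
\begin{enumerate}
\item a half-plane;
\item an infinite strip of finite width;
\item a finite or half-infinite cylinder, foliated by closed trajectories;
\item a minimal component, which has compact closure in $S$.
\end{enumerate}
The boundary of a piece of type (3) or (4) is a non-empty union of saddle connections parallel to $\theta$.
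\end{prop}

\begin{defn}
We say that $X$ is \emph{dissipative} in direction $\theta$ if only half-planes and strips occur.
\end{defn}

\noindent In particular, a surface with no saddle connection parallel to $\theta$ is dissipative in that direction. This is where the poles are used: on a surface of finite area such a direction would be minimal.

\section{Shearing a translation surface}\label{sec:shear}

\noindent By a \emph{shear} in direction $\theta$ we mean a deformation $X\mapsto X+e^{i\theta}u$, where $u\in\Hom(\Lambda,\R)$. The following lemma is essentially contained in \cite{Boi,BS,HKK}. We include the construction, as everything below depends on it.

\begin{lem}\label{lem:shear}
Let $X$ be dissipative in direction $\theta$, and let $u\in\Hom(\Lambda,\R)$. Then $X+e^{i\theta}u$ is defined if and only if
\begin{equation}\label{eq:positive}
|Z(X)(e)|+u(e)>0
\end{equation}
for every saddle connection $e$ pointing in direction $\theta$. In that case $X+e^{i\theta}u$ is dissipative in direction $\theta$. In particular, if $X$ has no saddle connection parallel to $\theta$, then $X+e^{i\theta}u$ is defined for every $u$.
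\end{lem}

\begin{proof}
We may assume $\theta=0$. Each boundary line of a strip or half-plane consists of a ray, a finite (possibly empty) chain of horizontal saddle connections, and another ray. In each strip, choose a saddle connection crossing it. These crossing segments and the horizontal saddle connections form a graph with vertex set $\Sigma$. Its complement is made of half-planes and half-strips glued along rays, and so is a union of punctured discs around the poles. Thus $S$ deformation retracts onto the graph, and the edges form a basis of $\Lambda$.

\smallskip
\noindent Suppose that \eqref{eq:positive} holds, and let $0\leq t\leq1$. We rebuild the pieces as follows. Each horizontal saddle connection $e$ is given the length $|Z(X)(e)|+tu(e)$, which is positive. Each strip keeps its height, and its upper boundary is slid horizontally so that its crossing segment $c$ has period $Z(X)(c)+tu(c)$. Corresponding segments still have equal lengths, so the pieces can be glued by translations in the same pattern as before. Call the result $X_t$.

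\smallskip
\noindent The cone angles at the points of $\Sigma$ are unchanged. A pole of order $p\geq2$ is surrounded by $2(p-1)$ half-planes together with some half-strips, and this number is unchanged. A simple pole is surrounded by half-strips only. The imaginary part of its period is, up to sign, the sum of their heights, so it remains non-zero and the end remains a half-infinite cylinder. Hence $X_t$ is a continuous path in the stratum, which we lift to $\MM$. On the basis above, and therefore on $\Lambda$, we have $Z(X_t)=Z(X)+tu$. So $X_1=X+u$, and this surface is dissipative by construction.

\smallskip
\noindent If \eqref{eq:positive} fails, the same construction gives the lift up to the first time $t_0\leq1$ at which some length vanishes. The length of the shortest saddle connection is positive and continuous on $\MM$, so the lift does not extend to $t_0$.
\end{proof}

\part{The degree of the period map}\label{part1}

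\noindent In this part we compare the fibres of $Z$ over two non-resonant classes $v$ and $v'$. The straight segment from $v$ to $v'$ need not lift, because a saddle connection may collapse on the way. We shall replace it by two perpendicular shears, along which no saddle connection can collapse.

\section{Counting translation structures with prescribed periods}

\subsection{Moving a whole fibre}
Fix a linear slice $W=v_0+V\otimes\C$ and a linear locus $\NN$ over it. For $w\in W$ we write $\NN_w=\NN\cap Z^{-1}(w)$.

\begin{lem}\label{lem:bijection}
Let $v\in W$ be non-resonant, and suppose that no non-zero value of $v$ is parallel to $\theta$. Then for every $u\in V$ the map $X\mapsto X+e^{i\theta}u$ is a bijection from $\NN_v$ to $\NN_{v+e^{i\theta}u}$.
\end{lem}

\begin{proof}
Let $w$ be any point of $v+e^{i\theta}V\subset W$. We claim that a surface with periods $w$ has no saddle connection parallel to $\theta$. Indeed, if $\gamma$ were the class of one, then
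\[
\Im\big(e^{-i\theta}v(\gamma)\big)=\Im\big(e^{-i\theta}w(\gamma)\big)=0,
\]
because the elements of $V$ are real. By the choice of $\theta$ this gives $v(\gamma)=0$. As $v$ is non-resonant, $\gamma$ lies in $K_W$, and so $w(\gamma)=0$. This is impossible for a saddle connection.

\smallskip
\noindent By Lemma \ref{lem:shear}, the shear by $e^{i\theta}u$ is therefore defined on all of $\NN_v$, and the shear by $-e^{i\theta}u$ is defined on all of $\NN_{v+e^{i\theta}u}$. The corresponding paths lie over $W$, so they stay in $\NN$. The two maps are inverse to each other by \eqref{eq:inverse}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:degree}}
Let $v,v'\in W$ be non-resonant. They take only countably many values, so we can choose $\theta$ such that no non-zero value of $v$ or $v'$ is parallel to $\theta$ or to $\theta+\pi/2$. Since $V\otimes\C$ is a complex vector space, we can write $v'-v=e^{i\theta}(u+iu')$ with $u,u'\in V$. Put
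\begin{equation}\label{eq:corner}
v''=v+e^{i\theta}u=v'-ie^{i\theta}u'.
\end{equation}
Lemma \ref{lem:bijection}, applied to $v$ and the direction $\theta$, gives a bijection $\NN_v\to\NN_{v''}$. Applied to $v'$ and the direction $\theta+\pi/2$, it gives a bijection $\NN_{v'}\to\NN_{v''}$. Thus all non-resonant fibres have the same cardinality. Finally, $Z(\NN)$ is a non-empty open subset of $W$, so it contains a non-resonant class, and this cardinality is not zero. \qed

\medskip
\noindent The proof also shows how the surfaces in a fibre are related to each other.

\begin{prop}
Any two surfaces of $\NN$ with non-resonant periods are joined within $\NN$ by a finite sequence of shears.
\end{prop}

\begin{proof}
Measure distances in $W$ with the Hermitian extension of an inner product on $V$. Cover $\NN$ by balls $B$ in period coordinates such that $Z$ is invertible over the concentric ball of three times the radius. If two surfaces of $B$ have non-resonant periods $v$ and $v'$, then the corner $v''$ in \eqref{eq:corner} lies in the larger ball. Hence the two surfaces are joined by two shears. Overlapping balls share a surface with non-resonant periods, and $\NN$ is connected.
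\end{proof}

\subsection{Proof of Corollary \ref{cor:kernel}}
Let $K=\ker v$ and $W=\Hom(\Lambda/K,\C)$. This is a linear slice with $K_W=K$, whose non-resonant classes are exactly the classes with kernel $K$. Summing Theorem \ref{thm:degree} over the linear loci over $W$ that lie in $\MM_0$ proves (i).

\smallskip
\noindent If an integer-valued class in $W$ is realized in $\MM_0$, then $\MM_0$ contains a linear locus over $W$, and this locus realizes $v$. Conversely, suppose that $v$ is realized in a linear locus $\NN\subset\MM_0$ over $W$. As $\Lambda/K$ is free, $W$ contains a real class with kernel $K$, which lies in $Z(\NN)$ by Theorem \ref{thm:degree}. Since $Z(\NN)$ is open in $W$, it contains a rational class. Scaling the differential by a positive integer gives an integer-valued one. \qed

\subsection{Proof of Corollary \ref{cor:haupt}}
For (i), let $W=\{w: w|_A=v|_A\}$. This is a linear slice through $v$, so $K_W\subset\ker v$. The reverse inclusion holds because $\ker v\subset A$. Thus $v$ is non-resonant in $W$, and Theorem \ref{thm:degree} applies.

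\smallskip
\noindent For (ii), write $\Lambda=\Gamma\oplus\Z^{k-1}$. Extend $\chi$ to a class $v$ by sending a basis of $\Z^{k-1}$ to complex numbers that are $\Q$-linearly independent modulo the $\Q$-span of $\chi(\Gamma)$. Then $\ker v=\ker\chi$, and (i) applies. \qed

\section{Loci of finite degree}

\noindent In this section we prove Theorem \ref{thm:picard}. We shall use the following form of the removable singularity theorem, see \cite[Appendix 1]{Chi}: if $E\subset\C^d$ is closed and has zero $(2d-1)$-dimensional Hausdorff measure, then every bounded holomorphic function on $\C^d\setminus E$ extends holomorphically to $\C^d$.

\begin{proof}[Proof of Theorem \ref{thm:picard}]
Suppose that $D=\deg\NN$ is finite. We may assume $\dim W\geq1$. No class in $W$ has more than $D$ preimages in $\NN$, for otherwise the same would hold for the nearby non-resonant classes. Consequently the set $U\subset W$ of classes with exactly $D$ preimages is open, and $Z$ is a $D$-sheeted covering over $U$. By Theorem \ref{thm:degree}, the closed set $W\setminus U$ lies in a countable union of complex hyperplanes.

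\smallskip
\noindent Let $f$ be a bounded holomorphic function on $\NN$. The elementary symmetric functions of the values of $f$ on the fibres are bounded holomorphic functions on $U$. They extend to $W$, and are constant by Liouville's theorem. So $f$ takes finitely many values on the open set $\NN\cap Z^{-1}(U)$, and is therefore constant on $\NN$.

\smallskip
\noindent If $g=0$ the compact Riemann surface is trivially constant. If $g\geq1$, its first homology group is trivialized on $\NN$, so its period matrix is a holomorphic map from $\NN$ to the Siegel upper half-space. The latter is biholomorphic to a bounded domain. Hence the period matrix is constant, and by Torelli's theorem so is the Riemann surface.

\smallskip
\noindent It remains to see that, for $g\geq1$, the Riemann surface varies on each component of the stratum. The projectivized stratum has dimension $2g+n+k-3$. On a fixed Riemann surface, a differential is determined up to scale by the positions of its $n+k$ singular points. For $g\geq2$ these give at most $n+k<2g+n+k-3$ parameters. For $g=1$, translations and Abel's theorem leave $n+k-2<n+k-1$ parameters. Thus every component of $\MM$ has infinite degree. Its non-resonant classes are the injective ones.
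\end{proof}

\part{Holonomy fibres}\label{part2}

\noindent From now on $\MM$ is a covering of the stratum that is a manifold and on which $\Gamma$ is trivialized. Along a holonomy fibre the relative periods vary, so saddle connections in a given direction can no longer be avoided. We shall therefore need Lemma \ref{lem:shear} in its full strength.

\section{Comparison with real-normalized differentials}

\begin{lem}\label{lem:realdiss}
A surface whose absolute periods are all real is dissipative in the vertical direction.
\end{lem}

\begin{proof}
By assumption $\Im\omega=dh$ for a function $h$ on $S$. This function increases along vertical trajectories, so none of them is closed and there are no vertical cylinders. If $D$ were a minimal component, then $\Re\omega$ would vanish along its boundary, and Stokes' theorem would give
\[
\operatorname{Area}(D)=\int_D\Re\omega\wedge dh=-\int_{\partial D}h\,\Re\omega=0,
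\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Write $\chi=x+iy$. In what follows, $w$ denotes a real relative class on the surface concerned. Consider
\begin{align*}
E&=\{(Y,w)\ :\ Y\in\FF_x,\ w|_\Gamma=y,\ Y+iw\text{ is defined}\},\\
E'&=\{(X,w)\ :\ X\in\FF_\chi,\ w|_\Gamma=-y,\ X+iw\text{ is defined}\}.
\end{align*}
These are open subsets of affine bundles over $\FF_x$ and $\FF_\chi$ respectively. By \eqref{eq:inverse}, the map $(Y,w)\mapsto(Y+iw,-w)$ is a homeomorphism $E\to E'$. Let $U\subset\FF_\chi$ be the image of $E'$, which is open. Recall that an open subset of an affine bundle over a manifold, with non-empty convex fibres, projects onto the base by a homotopy equivalence: a partition of unity gives a section, onto which one retracts linearly.

\smallskip
\noindent \textbf{Step 1: $E\to\FF_x$ is a homotopy equivalence.} Every $Y\in\FF_x$ is vertically dissipative by Lemma \ref{lem:realdiss}. By Lemma \ref{lem:shear}, the fibre of $E$ over $Y$ is cut out by the finitely many linear inequalities \eqref{eq:positive}, so it is convex. To see that it is non-empty, let $w_0$ be any real extension of $y$ to $\Lambda$. The class $\Im Z(Y)$ vanishes on $\Gamma$ and is positive on every upward saddle connection. Hence $w_0+t\,\Im Z(Y)$ lies in the fibre for large $t$.

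\smallskip
\noindent \textbf{Step 2: $E'\to U$ is a homotopy equivalence.} Every $X\in U$ is a vertical shear of a surface in $\FF_x$, so it is vertically dissipative. By Lemma \ref{lem:shear} the fibre of $E'$ over $X$ is convex, and it is non-empty by the definition of $U$.

\smallskip
\noindent \textbf{Step 3: $U$ is dense.} By Lemma \ref{lem:shear}, $U$ contains every surface of $\FF_\chi$ without vertical saddle connections. Let $\gamma$ be the class of a vertical saddle connection on a surface of $\FF_\chi$. If $\gamma$ were in $\Gamma$, we would have $x(\gamma)=0$ and $\chi(\gamma)\neq0$, contrary to the hypothesis. So $\gamma\notin\Gamma$, and in a period chart of $\FF_\chi$ the equation $\Re Z(\gamma)=0$ defines a proper real hyperplane. There are countably many of these, so their complement is dense.

\smallskip
\noindent Thus $U$ is homotopy equivalent to $\FF_x$. Being dense, it meets every component of $\FF_\chi$.
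\end{proof}

\section{Disconnected fibres}

\noindent By the \emph{stratum marked by $\Gamma$} we mean the space of surfaces in the stratum together with an identification of $\Gamma$ with the homology of a fixed punctured surface, induced by an orientation-preserving homeomorphism that respects the labels of the poles. For $g\geq1$ this is a manifold. Our examples are double covers of surfaces with a single zero.

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Fix $h\geq2$ and an injective character $\psi:H_1(S_h;\Z)\to\C$ with dense image, where $S_h$ is the closed surface of genus $h$. The stratum $\HH(2h;2)$ is non-empty \cite{Boi}, and for it $\Lambda=\Gamma=H_1(S_h;\Z)$. By Theorem \ref{thm:picard}, it contains infinitely many marked surfaces $Y_1,Y_2,\dots$ with character $\psi$. They remain distinct when the markings are forgotten. Indeed an isomorphism preserves periods, and hence the markings, because $\psi$ is injective.

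\smallskip
\noindent Choose distinct points $q,z,b_1,\dots,b_{k-1}$ in $S_h$. Let $\pi:S_g\to S_h$ be a double cover branched exactly over $z,b_1,\dots,b_{k-1}$ if $k$ is even, and over these points and $q$ if $k$ is odd. Let $f_j:S_h\to Y_j$ be a homeomorphism inducing the marking and taking $q$ to the pole and $z$ to the zero. Pulling back by $f_j\circ\pi$ gives a marked surface
\[
X_j\in\HH(4h+1,\underbrace{1,\dots,1}_{k-1};\nu),\qquad
\nu=\begin{cases}(2,2)&\text{if $k$ is even,}\\(3)&\text{if $k$ is odd.}\end{cases}
\]
All the $X_j$ have the same character $\chi=\psi\circ\pi_*$. Its image has finite index in that of $\psi$, so it is dense.

\smallskip
\noindent Let $C_j\subset\FF_\chi$ be the set of surfaces admitting an involution that preserves the differential, fixes every zero, and has quotient isomorphic to $Y_j$. We claim that $C_j$ is open and closed. For a surface in $C_j$, the simple zeros map to regular points of $Y_j$. Moving these $k-1$ branch points keeps the absolute periods fixed and changes the relative periods independently, so it fills a neighbourhood in $\FF_\chi$. Hence $C_j$ is open. Next, suppose that a sequence in $C_j$ converges to $X\in\FF_\chi$. A neighbourhood of $X$ in the unmarked stratum is the quotient of a period chart by the finite group $\operatorname{Aut}(X)$. After passing to a subsequence, the involutions therefore all come from one involution $\sigma$ of $X$. The quotients converge to $X/\sigma$, so $X/\sigma\cong Y_j$. Hence $C_j$ is closed.

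\smallskip
\noindent If $X_i$ and $X_j$ lie in the same component of $\FF_\chi$, it follows that $X_i\in C_j$. So $Y_j$ is the quotient of $X_i$ by an involution. For fixed $i$ this holds for only finitely many $j$. Thus the surfaces $X_j$ lie in infinitely many components.
\end{proof}

\noindent We end by showing that Corollary \ref{cor:kernel} does not extend to the number of components of holonomy fibres, and that the inequality in Theorem \ref{thm:real} can be strict. The stratum below is studied in detail in \cite{FTZ}.

\begin{ex}\label{ex:genusone}
The stratum $\HH(1,1;2)$, marked by $\Gamma$, consists of the forms $(a\wp+b)\,dz$ on $\C/(\Z+\tau\Z)$, where $\Im\tau>0$, $a\neq0$, and $-b/a$ is not a critical value of $\wp$. Let $\MM$ be the covering on which a value of $\log a$ is chosen. If $\eta_1,\eta_2$ are the quasi-periods of the Weierstrass $\zeta$-function, the periods of the form are $\chi_1=b-a\eta_1$ and $\chi_2=b\tau-a\eta_2$. By the Legendre relation,
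\[
2\pi i\,a=\chi_2-\tau\chi_1 .
\]
So for $\chi\neq0$ the coefficients $a$ and $b$ are holomorphic functions of $\tau$. The values of $\tau$ that give a double zero are isolated, since $\Per$ is locally injective on $\HH(2;2)$. Hence $\FF_\chi$ is the covering defined by $\log a$ of the upper half-plane minus a discrete set.

\smallskip
\noindent For $\chi=(1,i)$, the function $a$ has a simple zero at $\tau=i$, and $\FF_\chi$ is connected. For $\chi=(1,-i)$, and for every non-zero real $\chi$, the function $a$ has no zero in the upper half-plane. Then $\log a$ is single-valued and $\FF_\chi$ has infinitely many components. The characters $(1,i)$ and $(1,-i)$ are both injective.
\end{ex}

\appendix

\section{Linear loci of holomorphic differentials}\label{app:hol}

\noindent In this appendix we consider a stratum of holomorphic differentials of genus $g\geq2$, without marked points. For a real subspace $V\subset\Hom(\Lambda,\R)$, a linear locus over $V\otimes\C$ is defined as before. By \cite{EMM}, every $\mathrm{GL}_2^+(\R)$-orbit closure is the image of such a locus. For real classes $x,y$ and a symplectic basis $\alpha_j,\beta_j$ of $\Gamma$, put
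\[
\vol(x+iy)=\langle x,y\rangle=\sum_{j=1}^g x(\alpha_j)y(\beta_j)-x(\beta_j)y(\alpha_j).
\]

\begin{thm}
Let $\NN$ be a linear locus over $V\otimes\C$. There is $D\in\{1,2,\dots,\infty\}$ such that almost every $v\in V\otimes\C$ with $\vol(v)>0$ is the period class of exactly $D$ surfaces of $\NN$.
\end{thm}

\begin{proof}
Call a directional foliation \emph{good} if it is uniquely ergodic and has no saddle connection. We use two known results. First, on every surface almost every direction is good \cite{KMS}. Second, if $Z(X)=x+iy$ and the horizontal foliation of $X$ is good, then $X+u$ is defined for every real $u$ with $\langle x+u,y\rangle>0$. This is the uniquely ergodic case of \cite[Theorems 1.1 and 1.2]{MW}, and it replaces Lemma \ref{lem:shear}.

\smallskip
\noindent Since $\NN$ is invariant under rotations, Fubini's theorem shows that almost every surface of $\NN$ has good horizontal foliation. In a small product chart this foliation depends, up to homeomorphism, only on $\Im Z$. Countably many such charts cover $\NN$. So for almost every $y\in V$, all surfaces of $\NN$ with $\Im Z=y$ have good horizontal foliation, and the functional $\langle\cdot,y\rangle$ is non-zero on $V$. We call such $y$ \emph{typical}. As in Lemma \ref{lem:bijection}, for typical $y$ the cardinality $D(y)$ of $\NN_{x+iy}$ is the same for all $x\in V$ with $\langle x,y\rangle>0$. Using vertical foliations, we likewise define typical $x$ and a number $D'(x)$. If $x$ and $y$ are typical and $\langle x,y\rangle>0$, then $D(y)=D'(x)$.

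\smallskip
\noindent Let $y,y'$ be typical. If the functionals $\langle\cdot,y\rangle$ and $\langle\cdot,y'\rangle$ on $V$ are linearly independent, they are both positive at some typical $x$, and so $D(y)=D'(x)=D(y')$. Otherwise we compare $y$ and $y'$ with a third typical class whose functional is independent of theirs. One exists because the alternating form $\langle\cdot,\cdot\rangle$ is non-zero on $V$, and so has rank at least two. Hence $D(y)$ is constant. It is non-zero because $Z(\NN)$ is open and non-empty.
\end{proof}

\end{document}
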